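\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
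\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Archimedean epsilon dichotomy for linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible representation of $\GL_{2n}(\R)$ or $\GL_n(\HH)$ carrying a nonzero continuous linear form that transforms by a character under $\GL_n(\C)$.
Suzuki and Tamori showed, by means of Schwartz homology, that the $L$-parameter of $\pi$ is of symplectic similitude type and has the root number predicted by Prasad and Takloo-Bighash.
We give an elementary proof of their theorem, for all $\pi$ and all characters.
It rests on computing in two ways the action of one explicit diagonal matrix on the leading term of the linear form.
No homological algebra is used.
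\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $D$ be $\R$ or Hamilton's quaternion algebra $\HH$, and let $n\ge1$. Set
\[
(N,\varepsilon(D))=
\begin{cases}
(2n,-1)&\text{if $D=\R$,}\\
(n,1)&\text{if $D=\HH$,}
\end{cases}
\qquad G=G_n=\GL_N(D).
\]
Choose $J\in G$ with $J^2=-1$ and let $H\cong\GL_n(\C)$ be its centralizer.
A character $\chi$ of $\C^\times$, unitary or not, gives a character $\chi_H=\chi\circ\det_H$ of $H$.
Representations of $G$ and of its Levi subgroups are taken to be smooth admissible Fr\'echet representations of moderate growth.
We call $\pi$ \emph{$\chi_H$-distinguished} if the space $\Hom_H(\pi,\chi_H)$ of continuous equivariant linear forms is nonzero.
All choices of $J$ are conjugate, so this notion does not depend on $J$.

We reprove the following result, the Archimedean form of a conjecture of Prasad and Takloo-Bighash \cite{PTB}.

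\begin{theorem}[{Suzuki--Tamori \cite[Theorem 1.1]{ST}}]\label{thm:main}
Let $\pi$ be an irreducible representation of $G$, with $L$-parameter $\phi_\pi\colon W_\R\to\GL_{2n}(\C)$.
If $\pi$ is $\chi_H$-distinguished, then
\begin{enumerate}
\item $\phi_\pi$ takes values in $\GSp_{2n}(\C)$ with similitude factor $\chi|_{\R^\times}$;
\item $\varepsilon\bigl(\phi_\pi\otimes\Ind_{\C^\times}^{W_\R}(\chi^{-1})\bigr)=\varepsilon(D)^n\chi(-1)^n$.
\end{enumerate}
For essentially square integrable $\pi$, these two conditions are also sufficient for $\chi_H$-distinction.
\end{theorem}

As in \cite{ST}, and in the earlier $p$-adic work of Suzuki \cite{Suz}, this is deduced from a statement about standard modules (see Section \ref{sec:LLC} for the definition).

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{ST}}]\label{thm:key}
Let $\pi_1\times\cdots\times\pi_r$ be a $\chi_H$-distinguished standard module of $G$.
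Then there is an involution $\varsigma$ of $\{1,\dots,r\}$ with the following properties.
\begin{itemize}
\item If $\varsigma(i)=i$, then $\pi_i$ is a representation of $G_1$ and is $\chi_{\GL_1(\C)}$-distinguished.
\item If $\varsigma(i)\ne i$, then $\pi_{\varsigma(i)}\cong\pi_i^\vee\otimes(\chi\circ\det)$.
\end{itemize}
\end{theorem}

The proof in \cite{ST} is the only earlier one known to us.
It filters the standard module by $H$-orbits on a flag manifold and by normal derivatives, and bounds the coinvariants with the Schwartz homology of \cite{CS}.
The filtration is infinite, and passing to the limit requires higher homology groups to be finite-dimensional.
That is shown with Casselman's subrepresentation theorem, a second orbit decomposition and Hochschild--Serre spectral sequences.
The unwanted terms are then removed by a positivity argument, which uses Casselman's comparison theorem, tables of symmetric pairs and duality of convex cones.

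We keep the idea of positivity along an orbit, which for this problem belongs to \cite{ST}; our identity \eqref{eq:main} corresponds to the eigenvalue computed in Section 5.3 there.
We need none of the tools just listed.
In their place we use the method of Bruhat \cite{Bru}, developed for Fr\'echet-valued distributions by Kolk and Varadarajan \cite{KV}, and we prove the one statement of that kind which we need.
Kemarsky \cite{Kem} used equivariant distributions to prove the analogue of Theorem \ref{thm:key} for $(\GL_n(\C),\GL_n(\R))$, where standard modules are induced from characters.
The further results of \cite{ST}, on finiteness of Schwartz homology and on upper bounds for multiplicities, are not needed and are not reproved here.

\subsection{Outline of the proof}

Three observations make the proof short.

First, a single continuous linear form has finite order.
Along an orbit which is open in its support, it therefore has a nonzero leading term $b$, involving normal derivatives of some order $d$.
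We look only at $b$, so no limit has to be controlled.

Second, the orbit is described by an involution $w$ of $\{1,\dots,N\}$, and one formula gives a suitable element of the Lie algebra of its stabilizer in all cases.
It is $X=C+w(C)$, where the diagonal matrix $C$ represents the sum of the roots in the unipotent radical of the inducing parabolic subgroup.

Third, $b$ is continuous, so it can be tested on $K$-finite vectors.
All we need about the discrete series of $\GL_2(\R)$ then follows from the equations satisfied by its two extremal weight vectors.

The equivariance of $b$ under $X$ now reads
\[
\Lambda+\frac12\sum_{i\in\cB}k_i\,\alpha_i(X)+e=0 .
\]
Here $\re\Lambda\ge0$ because the module is standard.
The sum has one positive term for each $\GL_2(\R)$-block which $w$ breaks apart, and $e\ge0$ vanishes only if $d=0$.
So $w$ permutes the blocks and $d=0$, and Theorem \ref{thm:key} can be read off from $b$.

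Section \ref{sec:reduction} derives Theorem \ref{thm:main} from Theorem \ref{thm:key}.
Section \ref{sec:forms} constructs the leading term and treats $\GL_2(\R)$.
Section \ref{sec:orbits} contains the linear algebra of $w$ and $X$.
Theorem \ref{thm:key} is proved in Section \ref{sec:proof}.

\subsection{Notations}

We embed $G$ in $\GL_{2n}(\C)$ entry by entry, using $\HH\subset M_2(\C)$ when $D=\HH$, and $\det$ means the determinant there.
The action on the $\ii$-eigenspace of $J$ in $\C^{2n}$ identifies $H$ with $\GL_n(\C)$ and defines $\det_H$.
On $H$ we have $\det=|\det_H|^2$.

We regard $D^N$ as a right $D$-vector space with basis $e_1,\dots,e_N$.
The matrix units are $E_{st}$, and $\bfi,\bfj$ are the usual generators of $\HH$.
German letters denote real Lie algebras.
For a Lie group $Q$ we put $\delta_Q(q)=|\det(\Ad(q)|\fq)|$.
The identity permutation counts as an involution.

\section{Reduction}\label{sec:reduction}

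\subsection{Langlands correspondence}\label{sec:LLC}

The facts in this subsection are classical; see \cite{Lan,Kna,Tat}, and \cite{BK} for the passage between Harish-Chandra modules and smooth representations.

Characters of $\R^\times$ are viewed as characters of $W_\R=\C^\times\sqcup\C^\times j$ through $z\mapsto z\bar z$, $j\mapsto-1$.
For $k\in\Z$ and $\lambda\in\C$, let $\phi_{k,\lambda}$ be the representation of $W_\R$ induced from the character $(z/|z|)^k|z|^{2\lambda}$ of $\C^\times$. Then
\begin{gather*}
\phi_{-k,\lambda}\cong\phi_{k,\lambda},\qquad
\phi_{k,\lambda}^\vee\cong\phi_{k,-\lambda},\qquad
\det\phi_{k,\lambda}=\sgn^{k+1}|\cdot|^{2\lambda},\\
\phi_{k,\lambda}\otimes\sgn^m|\cdot|^\nu\cong\phi_{k,\lambda+\nu},\qquad
\phi_{k,\lambda}\otimes\phi_{m,\nu}\cong\phi_{k+m,\lambda+\nu}\oplus\phi_{k-m,\lambda+\nu}.
\end{gather*}

The irreducible essentially square integrable representations of general linear groups over $D$ are of two kinds.
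\begin{itemize}
\item For $D=\R$, the characters $\sgn^k|\cdot|^\lambda$ of $\GL_1(\R)$. Each is its own parameter.
\item The representations $\pi_{k,\lambda}$ of $G_1$ with parameter $\phi_{k,\lambda}$, where $k\ge1$.
A scalar $t>0$ acts on $\pi_{k,\lambda}$ by $t^{2\lambda}$.
The weights of the unit circle of $\GL_1(\C)$ have multiplicity one. They are the integers $m\not\equiv k\pmod 2$ with $|m|>k$ if $D=\R$, and with $|m|<k$ if $D=\HH$.
\end{itemize}
These parameters are compatible with contragredients and with twists by characters.
In both cases we call $\lambda$ the \emph{exponent}; the twist by $|\det|^{-\lambda}$ is unitary.

Let $N=n_1+\cdots+n_r$, and let $\pi_i$ be a representation of $\GL_{n_i}(D)$ from this list, with exponent $\lambda_i$.
Write $\pi_1\times\cdots\times\pi_r$ for the normalized induction from the block upper triangular parabolic subgroup.
It is a \emph{standard module} if
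\begin{equation}\label{eq:dominant}
\re\lambda_1\ge\cdots\ge\re\lambda_r .
\end{equation}
Every irreducible $\pi$ is a quotient of a standard module, and then $\phi_\pi=\bigoplus_i\phi_{\pi_i}$.

Put $\varepsilon(\phi)=\varepsilon(\frac12,\phi,\psi)$ with $\psi(x)=\exp(2\pi\ii x)$.
This is multiplicative in direct sums, and
\begin{equation}\label{eq:eps}
\varepsilon(\phi_{k,\lambda})=(\ii)^{|k|+1},\qquad
\varepsilon(\phi)\varepsilon(\phi^\vee)=(\det\phi)(-1).
\end{equation}
The choice of $\psi$ is immaterial when $\det\phi=1$.
This holds for the representation in condition (2) as soon as (1) holds.

\subsection{Reduction to Theorem \ref{thm:key}}

The following computation is essentially that of \cite[Section 2.2]{ST}.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:key}]
Write $\chi(z)=(z/|z|)^m|z|^{2\nu}$, and put
\[
\omega=\chi|_{\R^\times}=\sgn^m|\cdot|^{2\nu},\qquad
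\rho=\Ind_{\C^\times}^{W_\R}(\chi^{-1})\cong\phi_{m,-\nu}.
\]
Suppose first that $\pi$ is essentially square integrable, so that $n=1$ and $\pi=\pi_{k,\lambda}$.
Condition (1) says that $\det\phi_{k,\lambda}=\omega$, that is, $\lambda=\nu$ and $m\not\equiv k\pmod2$.
In that case
\[
\varepsilon(\phi_\pi\otimes\rho)=(\ii)^{|k+m|+|k-m|+2}=
\begin{cases}
-\chi(-1)&\text{if $|m|>k$,}\\
\chi(-1)&\text{if $|m|<k$.}
\end{cases}
\]
So (1) and (2) together say that $\lambda=\nu$ and that $m$ is a weight of $\pi$.
This is equivalent to $\chi_H$-distinction, because $H$ is the product of the positive scalars and the unit circle.

Now let $\pi$ be any $\chi_H$-distinguished irreducible representation.
A standard module with quotient $\pi$ is $\chi_H$-distinguished too, so Theorem \ref{thm:key} applies.
Each orbit of $\varsigma$ contributes a summand to $\phi_\pi$, of even dimension $2n'$.
It suffices to check (1) and (2) for each such summand, with $n'$ in place of $n$.
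For a fixed point this has just been done.
An orbit with two elements contributes $\phi\oplus(\phi^\vee\otimes\omega)$ with $\dim\phi=n'$, and the natural symplectic form on this space has similitude factor $\omega$.
Since $\omega\otimes\rho\cong\rho^\vee$, the root number in question is
\[
\varepsilon(\phi\otimes\rho)\,\varepsilon((\phi\otimes\rho)^\vee)
=\det(\phi\otimes\rho)(-1)=(-\chi(-1))^{n'}
\]
by \eqref{eq:eps}. This equals $(\varepsilon(D)\chi(-1))^{n'}$, as $n'=2$ when $D=\HH$.
\end{proof}

\section{Preliminaries on linear forms}\label{sec:forms}

\subsection{The leading term}

Let $P$ be a parabolic subgroup of $G$.
The group $H$ has finitely many orbits on $P\backslash G$, as we check after Lemma \ref{lem:orbits}.
Let $(\tau,V)$ be a smooth Fr\'echet representation of $P$.
Let $I$ be the Fr\'echet space of smooth functions $f\colon G\to V$ with $f(pg)=\tau(p)f(g)$, on which $G$ acts by right translation.
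Put $Q=P\cap H$.
Let $S^d$ be the space of homogeneous polynomials of degree $d$ on $\fg/(\fp+\fh)$, with its natural action of $Q$.

The next lemma is a form of Bruhat's classical criterion \cite{Bru,KV}.

\begin{lemma}\label{lem:leading}
Suppose that $\Hom_H(I,\chi_H)\ne0$.
Then there is a double coset in $P\backslash G/H$ such that, after $J$ is replaced by $gJg^{-1}$ for any $g$ in it, the following holds.
For some $d\ge0$ there is a nonzero continuous linear form $b$ on $V\otimes S^d$ with
\begin{equation}\label{eq:b}
b(qy)=\chi_H(q)\delta_Q(q)\,b(y)\qquad(q\in Q,\ y\in V\otimes S^d).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\ne\ell\in\Hom_H(I,\chi_H)$.
The elements of $I$ are the sections of a bundle with fibre $V$ over the compact manifold $P\backslash G$, so $\ell$ has a support $Z$ there.
It is nonempty, closed, and a finite union of $H$-orbits.
By Baire's theorem one of these orbits, say $\cO$, is open in $Z$.
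Being a locally closed orbit, $\cO$ is a submanifold, and it is closed in the open complement $\Omega$ of $Z\setminus\cO$.
Given $Pg\in\cO$, we replace $J$ by $gJg^{-1}$ and $\ell$ by $f\mapsto\ell(f(\,\cdot\,g^{-1}))$.
Then $\cO=Q\backslash H$ is the orbit of the base point.

Let $I_d$ be the space of sections with compact support in $\Omega$ whose derivatives of order less than $d$ vanish on $\cO$.
It is $H$-stable, and $\ell(I_0)\ne0$.
By continuity, $\ell(f)$ is bounded in terms of one seminorm on $V$, applied to the derivatives of $f$ up to some order $a$.
We claim that $\ell(I_{a+1})=0$.
By a partition of unity, it is enough to treat $f\in I_{a+1}$ supported in a chart $(x,z)$ of $\Omega$ in which $\cO=\{z=0\}$.
Let $\eta$ be a bump function equal to $1$ near $0$.
Then $\ell(f)=\ell(\eta(z/t)f)$ for all $t>0$, and the right side is $O(t)$ as $t\to0$ by Taylor's formula.
This proves the claim.

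Let $d$ be the largest integer with $\ell(I_d)\ne0$.
Let $\mathcal C$ be the space of smooth functions $F\colon H\to V\otimes S^d$ which satisfy $F(qh)=qF(h)$ and have compact support modulo $Q$.
For $f\in I_d$, the Taylor expansion
\[
f(\exp(tY)h)=t^d\,F(h)(Y)+O(t^{d+1})\qquad(Y\in\fg,\ h\in H)
\]
defines an element $F\in\mathcal C$.
The map $f\mapsto F$ commutes with $H$ and has kernel $I_{d+1}$.
It also has a continuous linear right inverse: split $F$ by a partition of unity on $\cO$, write each piece in a chart as $\sum_{|\alpha|=d}F_\alpha(x)z^\alpha$, and multiply it by a bump function in $z$.
Hence $\ell$ induces a nonzero continuous $\chi_H$-equivariant linear form $\bar\ell$ on $\mathcal C$.

For $\Phi\in C_c^\infty(H,V\otimes S^d)$ put $\Phi^\flat(h)=\int_Qq^{-1}\Phi(qh)\,dq$, using a right Haar measure.
The map $\Phi\mapsto\Phi^\flat$ is continuous and onto $\mathcal C$, since $F=(\varphi F)^\flat$ whenever $\varphi\in C_c^\infty(H)$ satisfies $\int_Q\varphi(qh)\,dq=1$ on the support of $F$.
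For fixed $y$, the scalar distribution $\varphi\mapsto\bar\ell((\varphi y)^\flat)$ on the unimodular group $H$ is $\chi_H$-equivariant under right translation.
Therefore
\[
\bar\ell((\varphi y)^\flat)=b(y)\int_H\varphi(h)\chi_H(h)^{-1}\,dh
\]
for a continuous linear form $b$.
The functions $\varphi y$ span a dense subspace, so $b\ne0$.
Finally, replacing $\Phi$ by $h\mapsto q\,\Phi(q^{-1}h)$ multiplies $\Phi^\flat$ by $\delta_Q(q)$.
For $\Phi=\varphi y$ this gives \eqref{eq:b}.
\end{proof}

\subsection{Discrete series of $\GL_2(\R)$}

The following is the familiar computation of the exponent of the Jacquet module.

\begin{lemma}\label{lem:GL2}
Let $D=\R$ and let $M$ be the space of $\mathrm O(2)$-finite vectors in $\pi_{k,\lambda}$.
Let $\{s,t\}=\{1,2\}$, $E=E_{st}$ and $T=E_{ss}-E_{tt}$.
Then $(T-k-1)M\subset EM$.
\end{lemma}

\begin{proof}
Put $R=E_{st}-E_{ts}$, and choose nonzero $v_\pm\in M$ with $Rv_\pm=\pm\ii(k+1)v_\pm$.
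The elements $A_\pm=T\mp\ii(2E-R)$ satisfy $[R,A_\pm]=\mp2\ii A_\pm$.
As $\pm(k-1)$ is not a weight, $A_\pm v_\pm=0$. In other words,
\[
(T-k-1)v_\pm=\pm2\ii\,Ev_\pm .
\]
The matrices $E,A_\pm,R,1$ form a basis of $\mathfrak{gl}_2(\C)$ for either sign.
So $v_\pm$ generates the submodule $\C[E]v_\pm$, by the Poincar\'e--Birkhoff--Witt theorem.
The sum of these two submodules is $\mathrm O(2)$-stable and hence equals $M$.
Thus $M=\C v_++\C v_-+EM$. Since $T$ preserves $EM$, the lemma follows.
\end{proof}

\section{Preliminaries on the symmetric subgroup}\label{sec:orbits}

\subsection{Orbits}

Let $w$ be an involution of $\{1,\dots,N\}$, required to have no fixed point if $D=\R$.
Define a square root $J_w\in G$ of $-1$ by
\[
J_we_s=
\begin{cases}
e_{w(s)}&\text{if $s<w(s)$,}\\
-e_{w(s)}&\text{if $s>w(s)$,}\\
e_s\bfi&\text{if $s=w(s)$.}
\end{cases}
\]
Much finer descriptions of the orbits are known \cite{Mat,Cho}, but the following is enough for us.

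\begin{lemma}\label{lem:orbits}
Every $J\in G$ with $J^2=-1$ is conjugate to some $J_w$ by an upper triangular matrix.
\end{lemma}

\begin{proof}
Call the position of the last nonzero coordinate of a vector its \emph{height}.
We need vectors $f_s$ of height $s$ on which $J$ acts as some $J_w$ acts on the $e_s$.
We construct them one $w$-orbit at a time, always starting from the least unused index $s$.
The span $M$ of the vectors already constructed is $J$-stable.
It contains every vector of height less than $s$ and none of height $s$.
Choose $x$ of height $s$ so that the height $t$ of $Jx$ is as small as possible.
Since $Jx\notin M$, we have $t\ge s$.

Suppose that $t>s$. Then $t$ is unused.
Otherwise $w(t)<s$ and $Jf_{w(t)}=f_t$, so that subtracting a multiple of $f_{w(t)}$ from $x$ would lower $t$.
We let $w$ exchange $s$ and $t$, and put $f_s=x$, $f_t=Jx$.

Suppose that $t=s$. Then $Jx\in xc+M$ for some $c\in D$, and $c^2=-1$, so $D=\HH$.
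Both $x-Jx\bfi$ and $(x+Jx\bfi)\bfj$ solve $Jf=f\bfi$, and at least one of them has height $s$.
We take it as $f_s$ and put $w(s)=s$.
\end{proof}

A double coset $PgH$ is determined by the $P$-conjugacy class of $gJg^{-1}$.
So $P\backslash G/H$ is finite if $P$ contains the upper triangular matrices, and hence for every parabolic subgroup $P$.

\subsection{A diagonal element of the stabilizer}\label{sec:X}

Let $P=LU$ be the block upper triangular parabolic subgroup of type $(n_1,\dots,n_r)$, where $n_i\le2$ if $D=\R$ and $n_i=1$ if $D=\HH$.
It divides $\{1,\dots,N\}$ into consecutive \emph{blocks} $B_1,\dots,B_r$.
For $s\in B_i$ and $t\in B_j$, let $c(s,t)\in\{1,0,-1\}$ be the sign of $j-i$.
According to these three values, $DE_{st}$ lies in $\fu$, in $\fl$, or in the opposite nilradical $\bar\fu$.

Take $J=J_w$ and $Q=P\cap H$.
The involution $\sigma=\Ad(J)$ of $\fg$ has fixed space $\fh$, and it maps $DE_{st}$ onto $DE_{w(s)w(t)}$.
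The Lie algebra $\fq$ contains
\[
\fa=\{\diag(y_1,\dots,y_N)\mid y_s\in\R,\ y_{w(s)}=y_s\}.
\]

Call a block \emph{broken} if $w$ does not map it into a single block, and let $\cB$ be the set of $i$ for which $B_i$ is broken.
If $i\in\cB$, then $D=\R$ and $B_i=\{s,t\}$, where we choose the labels so that $c(w(s),w(t))=1$.
In this case we set
\[
E_i=E_{st},\qquad T_i=E_{ss}-E_{tt},\qquad Y_i=E_i+\sigma E_i,\qquad
\alpha_i(\diag(y_1,\dots,y_N))=y_s-y_t .
\]
Then $E_i\in\fl$ and $\sigma E_i\in\fu$, so
\begin{equation}\label{eq:Y}
Y_i\in\fq,\qquad Y_i\equiv E_i \pmod{\fu},\qquad [A,Y_i]=\alpha_i(A)Y_i\quad(A\in\fa).
\end{equation}

\begin{lemma}\label{lem:modular}
On $\fa$, the differential of $\delta_Q\delta_P^{-1/2}$ equals $\frac12\sum_{i\in\cB}\alpha_i$.
\end{lemma}

\begin{proof}
Let $A=\diag(y_1,\dots,y_N)\in\fa$. We compute the trace of $\ad A$ on each summand of
\[
\fp=(\fp\cap\sigma\fp)\oplus(\fu\cap\sigma\bar\fu)\oplus(\fl\cap\sigma\bar\fu).
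\]
Each of them is a sum of spaces $DE_{st}$, on which $\ad A$ is the scalar $y_s-y_t$.

The $\sigma$-fixed part of the first summand is $\fq$.
Either $\sigma$ exchanges $DE_{st}$ with another such space having the same eigenvalue, or $D=\HH$ and $\sigma$ acts on $DE_{st}$ as conjugation by $\bfi$.
In both cases the fixed part has half the dimension, so the first trace is $2\tr(\ad A|\fq)$.
The second trace is zero, because $(s,t)\mapsto(w(t),w(s))$ permutes the pairs which occur and changes the sign of $y_s-y_t$.
The third summand is spanned by the transposes of the $E_i$.
Altogether, $\tr(\ad A|\fp)=2\tr(\ad A|\fq)-\sum_{i\in\cB}\alpha_i(A)$.
\end{proof}

Now put
\[
c_s=\sum_{t=1}^Nc(s,t),\qquad x_s=c_s+c_{w(s)},\qquad X=\diag(x_1,\dots,x_N)\in\fa .
\]
This takes the place of the element obtained from convex cones in \cite[Section 4]{ST}.
Symmetrizing a dominant element is a known way to contract a slice to an orbit; see for example \cite{MS}.

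\begin{lemma}\label{lem:X}
The matrix $X$ has the following properties.
\begin{enumerate}
\item $\alpha_i(X)>0$ for every $i\in\cB$.
\item $X$ acts diagonalizably on $S^d$, and its eigenvalues are positive if $d>0$.
\item $\sum_s\mu_sx_s\ge0$ for every real sequence $\mu_1\ge\cdots\ge\mu_N$ which is constant on each block.
\item The differential of $\chi_H$ vanishes at $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $c_s-c_t$ has sign $c(s,t)$, and $\ad X$ acts on $DE_{st}$ by
\[
x_s-x_t=(c_s-c_t)+(c_{w(s)}-c_{w(t)}).
\]
This gives (1), and shows that the eigenvalues of $\ad X$ on $\fg/(\fp+\sigma\fp)\cong\bar\fu\cap\sigma\bar\fu$ are negative.
The identity $\sigma Y=(Y+\sigma Y)-Y$ shows that $\sigma\fp\subset\fp+\fh$.
So $\fg/(\fp+\fh)$ is a quotient of that space, and (2) follows by duality.

Since $c(t,s)=-c(s,t)$, we have
\[
\sum_s\mu_sx_s=\sum_{s<t}(\mu_s-\mu_t)\bigl(c(s,t)+c(w(s),w(t))\bigr).
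\]
For $s<t$, either $\mu_s=\mu_t$ or $c(s,t)=1$. So every term is nonnegative, which proves (3).
The same formula gives $\sum_sx_s=0$.
For real $t$, the number $\det_H(\exp tX)$ is positive and its square is $\det(\exp tX)=1$. This proves (4).
\end{proof}

\section{Distinguished standard modules}\label{sec:proof}

\subsection{Normal derivatives and broken blocks}

Let $\pi_1\times\cdots\times\pi_r$ be a $\chi_H$-distinguished standard module, induced from $P=LU$.
Let $\gamma$ be the representation of $P$, trivial on $U$, on the completed tensor product $V$ of the $\pi_i$.
We apply Lemma \ref{lem:leading} to $\tau=\gamma\otimes\delta_P^{1/2}$.
By Lemma \ref{lem:orbits}, we can choose $g$ in its double coset so that the new $J$ is some $J_w$.
We use the notation of Section \ref{sec:X}, and write $b(v,u)$ for $b(v\otimes u)$.
Then $b$ is a nonzero continuous bilinear form on $V\times S^d$ with
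\begin{equation}\label{eq:equivariance}
b(\gamma(q)v,qu)=(\chi_H\delta_Q\delta_P^{-1/2})(q)\,b(v,u)\qquad(q\in Q).
\end{equation}

\begin{proposition}\label{prop:key}
We have $d=0$, and no block is broken.
\end{proposition}

\begin{proof}
Let $\kappa$ be the differential of the character $\chi_H\delta_Q\delta_P^{-1/2}$ of $Q$. Then
\begin{equation}\label{eq:infinitesimal}
b(\gamma(Y)v,u)+b(v,Yu)=\kappa(Y)\,b(v,u)\qquad(Y\in\fq).
\end{equation}
Lemmas \ref{lem:modular} and \ref{lem:X}(4) give $\kappa(X)=\frac12\sum_{i\in\cB}\alpha_i(X)$.
Also $\kappa(Y_i)=0$ for $i\in\cB$, since $Y_i$ is a multiple of the commutator $[X,Y_i]$.

Among the eigenvectors $u\in S^d$ of $X$ with $b(\,\cdot\,,u)\ne0$, choose one whose eigenvalue $e$ is largest.
Put $\beta=b(\,\cdot\,,u)$.
For $i\in\cB$, the vector $Y_iu$ lies in the eigenspace for $e+\alpha_i(X)>e$, so $b(\,\cdot\,,Y_iu)=0$.
Taking $Y=Y_i$ in \eqref{eq:infinitesimal} and using \eqref{eq:Y}, we get
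\[
\beta\circ\gamma(E_i)=0\qquad(i\in\cB).
\]
As $\beta$ is continuous, there is a tensor $v=v_1\otimes\cdots\otimes v_r$ with $\beta(v)\ne0$ and each $v_i$ in the Harish-Chandra module of $\pi_i$.
For $i\in\cB$ write $\pi_i=\pi_{k_i,\lambda_i}$. Then Lemma \ref{lem:GL2} gives
\[
\beta(\gamma(T_i)v)=(k_i+1)\,\beta(v).
\]

The $i$th diagonal block of $X$ is the scalar $n_i^{-1}\sum_{s\in B_i}x_s$, with $\frac12\alpha_i(X)T_i$ added if $i\in\cB$.
Together, these scalars act on $V$ by the number
\[
\Lambda=\frac{2n}{N}\sum_{i=1}^r\lambda_i\sum_{s\in B_i}x_s .
\]
We now take $Y=X$ in \eqref{eq:infinitesimal} and divide by $\beta(v)$.
The result is $\Lambda+\frac12\sum_{i\in\cB}(k_i+1)\alpha_i(X)+e=\kappa(X)$, that is,
\begin{equation}\label{eq:main}
\Lambda+\frac12\sum_{i\in\cB}k_i\,\alpha_i(X)+e=0 .
\end{equation}
By \eqref{eq:dominant} and Lemma \ref{lem:X}(3), $\re\Lambda\ge0$.
By Lemma \ref{lem:X}(1), every $k_i\alpha_i(X)$ is positive.
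Finally $e=0$ if $d=0$, and $e>0$ otherwise by Lemma \ref{lem:X}(2).
So the real part of \eqref{eq:main} forces $\cB=\emptyset$ and $d=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

By Proposition \ref{prop:key}, $w$ maps each block into a block.
Since $w^2=1$, there is an involution $\varsigma$ with $w(B_i)=B_{\varsigma(i)}$.
Since $d=0$, we may regard $b$ as a linear form on $V$.
Fix a pure tensor on which it does not vanish.

Let $1\le i\le r$ and $j=\varsigma(i)$.
Let $H_i$ be the group of elements of $L\cap H$ whose components outside the positions $i$ and $j$ are trivial.
It has the following description.
\begin{itemize}
\item If $j=i$, then $J$ restricts to a square root of $-1$ in $\GL_{n_i}(D)$.
So this group is $G_1$, and $H_i$ is its subgroup $\GL_1(\C)$, on which $\chi_H$ is $\chi$.
\item If $j\ne i$, let $A\in\GL_{n_i}(D)$ be the $(j,i)$ block of $J$.
Then $H_i$ consists of the elements with components $g$ and $AgA^{-1}$ in positions $i$ and $j$, where $g\in\GL_{n_i}(D)$.
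The matrix $J$ exchanges the two summands of $\C^{2n}$ belonging to $B_i$ and $B_j$, so its $\ii$-eigenspace in their sum projects isomorphically onto the first.
Hence $\det_H$ takes the value $\det g$ on such an element.
\end{itemize}
In both cases a character of $H_i$ with positive values is determined by its restriction to the positive scalars of $H_i$, and these lie in $\exp\fa$.
As $\cB=\emptyset$, Lemma \ref{lem:modular} shows that $\delta_Q\delta_P^{-1/2}$ is trivial on $H_i$.
By \eqref{eq:equivariance}, $b$ therefore transforms under $H_i$ by $\chi_H$.

Now let the factors of our pure tensor in positions $i$ and $j$ vary, and keep the others fixed.
If $j=i$, we obtain a nonzero element of $\Hom_{\GL_1(\C)}(\pi_i,\chi)$.
If $j\ne i$, we insert $v$ in position $i$ and $\pi_j(A)v'$ in position $j$.
This gives a nonzero continuous pairing of $\pi_i$ and $\pi_j$ with
\[
\langle\pi_i(g)v,\pi_j(g)v'\rangle=\chi(\det g)\langle v,v'\rangle\qquad(g\in\GL_{n_i}(D)).
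\]
It remains nonzero on the Harish-Chandra modules, which are dense and irreducible.
Hence $\pi_j\cong\pi_i^\vee\otimes(\chi\circ\det)$.
This proves Theorem \ref{thm:key}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{PTB11}

\bibitem[BK14]{BK}
J.~Bernstein and B.~Kr\"otz,
\emph{Smooth Fr\'echet globalizations of Harish-Chandra modules},
Israel J. Math. \textbf{199} (2014), 45--111.

\bibitem[Bru56]{Bru}
F.~Bruhat,
\emph{Sur les repr\'esentations induites des groupes de Lie},
Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem[CS21]{CS}
Y.~Chen and B.~Sun,
\emph{Schwartz homologies of representations of almost linear Nash groups},
J. Funct. Anal. \textbf{280} (2021), 108817.

\bibitem[Cho19]{Cho}
M.~Chommaux,
\emph{Distinction of the Steinberg representation and a conjecture of Prasad and Takloo-Bighash},
J. Number Theory \textbf{202} (2019), 200--219.

\bibitem[Kem15]{Kem}
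A.~Kemarsky,
\emph{Gamma factors of distinguished representations of $\GL_n(\C)$},
Pacific J. Math. \textbf{278} (2015); arXiv:1408.4299.

\bibitem[Kna94]{Kna}
A.~W.~Knapp,
\emph{Local Langlands correspondence: the Archimedean case},
in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 393--410.

\bibitem[KV96]{KV}
J.~A.~C.~Kolk and V.~S.~Varadarajan,
\emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis},
Indag. Math. (N.S.) \textbf{7} (1996), 67--96.

\bibitem[Lan89]{Lan}
R.~P.~Langlands,
\emph{On the classification of irreducible representations of real algebraic groups},
in: Representation theory and harmonic analysis on semisimple Lie groups,
Math. Surveys Monogr. \textbf{31}, Amer. Math. Soc., 1989, 101--170.

\bibitem[MS98]{MS}
J.~G.~M.~Mars and T.~A.~Springer,
\emph{Hecke algebra representations related to spherical varieties},
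Represent. Theory \textbf{2} (1998), 33--69.

\bibitem[Mat79]{Mat}
T.~Matsuki,
\emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups},
J. Math. Soc. Japan \textbf{31} (1979), 331--357.

\bibitem[PTB11]{PTB}
D.~Prasad and R.~Takloo-Bighash,
\emph{Bessel models for $\GSp(4)$},
J. Reine Angew. Math. \textbf{655} (2011), 189--243.

\bibitem[Suz21]{Suz}
M.~Suzuki,
\emph{Classification of standard modules with linear periods},
J. Number Theory \textbf{218} (2021); arXiv:2006.15835.

\bibitem[ST23]{ST}
M.~Suzuki and H.~Tamori,
\emph{Epsilon dichotomy for linear models: the Archimedean case},
Int. Math. Res. Not. (2023); arXiv:2207.00743.

\bibitem[Tat79]{Tat}
J.~Tate,
\emph{Number theoretic background},
in: Automorphic forms, representations and $L$-functions,
Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

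\end{document}
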